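\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\uueg}{\underline{\underline{E}}G}
\newcommand{\bV}{\ensuremath{b\mathcal{VC}yc}}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conjA}{Conjecture A}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[On finite classifying spaces for virtually cyclic subgroups]
{On finite classifying spaces for virtually cyclic subgroups: a short proof of a theorem of von Puttkamer and Wu}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Juan-Pineda and Leary conjectured that only virtually cyclic groups have a finite classifying space for the family of virtually cyclic subgroups. Von Puttkamer and Wu proved this for HNN extensions of free groups of finite rank, one-relator groups, acylindrically hyperbolic groups, $3$-manifold groups and many CAT(0) groups, including all CAT(0) cube groups. We give a shorter and more elementary proof of their theorem, based on two counting principles.
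\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group. A model for $\uueg$ is a $G$-CW-complex with virtually cyclic stabilizers in which every virtually cyclic subgroup has a non-empty contractible fixed point set. The model is called finite if its cells fall into finitely many orbits. For a virtually cyclic group a point is such a model, and Juan-Pineda and Leary predicted that there are no other examples.

\begin{conjA}[{\cite[Conjecture 1]{JL}}]
If $\uueg$ has a finite model, then $G$ is virtually cyclic.
\end{conjA}

They settled the case of hyperbolic groups. Elementary amenable groups were treated by Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite{KMN} and by Groves and Wilson \cite{GW}. Most work on the conjecture goes through the property BVC, which asks for finitely many virtually cyclic subgroups such that every virtually cyclic subgroup is conjugate into one of them. We only need the following weakening, introduced in \cite{vPW2}.

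\begin{quote}
(\bV)\quad \emph{There are virtually cyclic subgroups $V_1,\dots,V_k$ of $G$ such that every element of $G$ has a conjugate in $V_1\cup\dots\cup V_k$.}
\end{quote}

The purpose of this paper is to give a simple proof of the main theorem of \cite{vPW1}.

\begin{thm*}[von Puttkamer--Wu]
Conjecture A holds for
\begin{enumerate}
\item HNN extensions of free groups of finite rank (\ref{hnn}),
\item one-relator groups (\ref{one-relator}),
\item acylindrically hyperbolic groups (\ref{acyl}),
\item $3$-manifold groups (\ref{three}),
\item CAT(0) groups containing $\BZ^2$ or a rank-one isometry (\ref{cat}), and CAT(0) cube groups (\ref{cube}).
\end{enumerate}
More precisely, a finitely generated group in one of these classes is virtually cyclic as soon as it has BVC, or merely \bV.
\end{thm*}

The proof in \cite{vPW1} draws on several substantial results which we are able to avoid.

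\begin{itemize}
\item For acylindrically hyperbolic groups it uses the theory of hyperbolically embedded subgroups \cite{DGO}. For rank-one isometries it also uses the theorem that they give rise to acylindrical hyperbolicity \cite{Si}. We treat both cases by one direct argument: under \bV, suitable roots of the elements $a^nb$ would be confined to a finite set, although they have to be distinct.
\item For CAT(0) groups containing $\BZ^2$ it uses Ricci's theorem on square-free values of polynomials. A second proof \cite{vPW3} uses Bernays' theorem on the values of quadratic forms. We use only that a hyperbola is strictly convex and has an asymptote.
\item For ascending HNN extensions and $3$-manifold groups it uses the main theorem of \cite{GW} on solvable groups, and for the former also the Lyndon--Sch\"utzenberger theorem. These are replaced by a count of element orders in a finite quotient and by the trace of a $2\times 2$ matrix.
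\end{itemize}

\begin{rem*}
\begin{enumerate}
\item Two structure theorems are quoted, for the same purpose as in \cite{vPW1}: the trichotomy of Minasyan and Osin for $3$-manifold groups \cite{MO}, and the rank rigidity theorem of Caprace and Sageev \cite{CS}. They only serve to place $3$-manifold groups and cube groups in classes that we handle directly. No result about BVC or \bV\ is assumed.
\item We owe to \cite{vPW1} the division into cases, the reduction of one-relator groups to HNN extensions, and the use of Collins' Lemma, of the lower central series and of translation lengths in a flat. Products such as $a^nb$ are a familiar source of elements without conjugate powers; see \cite{AMS,Hu}, where this is proved with hyperbolically embedded subgroups, and the earlier related construction in \cite{BF}.
\item Barnea, Camina, Ershov and Lewis \cite{BCEL} have shown that residually finite groups with BVC are virtually cyclic. This gives another approach to some of the groups above, through the structure theory of profinite groups. Element orders in finite quotients also appear as an obstruction in their work.
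\end{enumerate}
\end{rem*}

Section~\ref{sec:basic} contains the two counting principles. Section~\ref{sec:hnn} deals with HNN extensions, polycyclic groups and one-relator groups, Section~\ref{sec:hyp} with acylindrically hyperbolic groups and $3$-manifold groups, and Section~\ref{sec:cat} with CAT(0) groups.

\section{Consequences of a finite model for \texorpdfstring{$\uueg$}{EG}}\label{sec:basic}

This section reduces Conjecture A to a question about \bV\ and extracts the two consequences of \bV\ that will be used later. The first lemma is known, see \cite[Section 1]{vPW2}.

\begin{lem}\label{inherit}
If $\uueg$ has a finite model, then $G$ is finitely generated and has \bV. The property \bV\ passes to quotients and to subgroups of finite index.
\end{lem}

\begin{proof}
A group acting on a connected complex with finitely many orbits of cells and finitely generated vertex stabilizers is finitely generated. The fixed point set of any element of $G$ is a non-empty subcomplex of the model, so it contains a vertex. Hence we may take for the $V_i$ the stabilizers of representatives of the vertex orbits.

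For a quotient, use the images of the $V_i$. If $G$ is the union of finitely many cosets $Kc_j$ of a subgroup $K$, use the groups $K\cap c_jV_ic_j^{-1}$.
\end{proof}

Thus it suffices to prove the last sentence of the Theorem. The next lemma refines observations made in \cite[Section 1]{vPW1}. In (b) it is important that $C$ does not depend on $m$.

\begin{lem}\label{count}
Suppose that $G$ has \bV.
\begin{enumerate}
\item There are a finite set $S\subseteq G$ and an integer $e\geq 1$ such that for every $g\in G$ we have $g^e\in\langle r\rangle$ for some conjugate $r$ of an element of $S$.
\item There is a constant $C$ such that for every homomorphism $\chi\colon G\to\BZ$ and every $m\neq 0$, the set $\chi^{-1}(m)$ consists of at most $C$ conjugacy classes.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a normal cyclic subgroup $\langle s_i\rangle$ of finite index in each $V_i$, and let $e$ be the product of the indices. Then (a) holds with $S=\{s_1,\dots,s_k\}$. If $V_i$ meets $\chi^{-1}(m)$, then $\chi(s_i)\neq 0$, so $\chi$ is injective on each coset of $\langle s_i\rangle$. Hence $|V_i\cap\chi^{-1}(m)|\leq e$, and (b) holds with $C=ke$.
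\end{proof}

Whenever a group is assumed to have \bV, we fix $S$ and $e$, and call an element $r$ as in (a) a \textbf{root} of $g$.

\section{HNN extensions and one-relator groups}\label{sec:hnn}

We rule out \bV\ for three kinds of HNN extensions and then deduce parts (a) and (b) of the Theorem. Let $\theta\colon A\to B$ be an isomorphism between subgroups of a group $H$, and let
\[
G=H\ast_\theta=\langle H,t\mid txt^{-1}=\theta(x),\ x\in A\rangle .
\]
Define $\chi\colon G\to\BZ$ by $\chi(t)=1$ and $\chi(H)=0$. A word is cyclically reduced if, read cyclically, it has no subword $txt^{-1}$ with $x\in A$ and no subword $t^{-1}xt$ with $x\in B$. By Collins' Lemma \cite[IV.2]{LS}, cyclically reduced words that involve $t$ and are conjugate in $G$ contain the same number of letters $t^{\pm1}$.

\begin{lem}\label{nonascending}
If $A\neq H$ and $B\neq H$, then $G$ does not have \bV.
\end{lem}

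\begin{proof}
Take $\alpha\in H\setminus A$ and $\beta\in H\setminus B$. For $n\geq1$ the word $t^{n+1}\alpha t^{-n}\beta$ is cyclically reduced and has $2n+1$ letters $t^{\pm1}$. So $\chi^{-1}(1)$ contains infinitely many conjugacy classes, and Lemma~\ref{count}(b) applies.
\end{proof}

If $A=H$, the extension is called ascending. The relations $th=\theta(h)t$ then allow us to write every element of $G$ as $t^{-p}ht^q$ with $p,q\geq0$ and $h\in H$.

\begin{lem}\label{nonnilpotent}
Let $A=H$ be finitely generated, and let $M$ be the endomorphism induced by $\theta$ on $L_0=H_1(H,\BZ)/\mathrm{torsion}$. If $M$ is not nilpotent, then $G$ does not have \bV.
\end{lem}

\begin{proof}
The ranks of the groups $M^jL_0$ are eventually constant. So for some $j$ the map $M$ is injective on the non-zero free abelian group $L=M^jL_0$. Let $p$ be a prime not dividing $\det(M|_L)$, and let $n\geq1$. Then $M$ induces an automorphism $\mu$ of the finite group $P=L/p^nL$, of order $m$, say. The surjection $H\to P$, $h\mapsto M^j[h]$, extends to a homomorphism $\pi\colon G\to P\rtimes\langle\mu\rangle$ with $\pi(t)=\mu$. Now $\pi(Ht^m)=P$ has elements of orders $1,p,\dots,p^n$, so $\chi^{-1}(m)$ contains at least $n+1$ conjugacy classes. Since $n$ is arbitrary, Lemma~\ref{count}(b) applies.
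\end{proof}

This already gives the only case of the Groves--Wilson theorem that we need.

\begin{cor}\label{polycyclic}
A virtually polycyclic group with \bV\ is virtually cyclic.
\end{cor}

\begin{proof}
After passing to a subgroup of finite index, the group is poly-$\BZ$. If it is not cyclic, it has the form $H\rtimes_\theta\BZ$ with $H$ a non-trivial poly-$\BZ$ group. Then $H$ maps onto $\BZ$, so $M$ is an automorphism of $L_0\neq0$. This contradicts Lemma~\ref{nonnilpotent}.
\end{proof}

For nilpotent $M$ we use some classical facts about a free group $F$ of finite rank. First, $u^n=v^n$ with $n\neq0$ implies $u=v$. Second, $F$ embeds in $\mathrm{SL}_2(\BR)$ as a Schottky group, so that all non-trivial elements have trace of absolute value greater than $2$. Third, the lower central series $\Gamma_1=F$, $\Gamma_{d+1}=[\Gamma_d,F]$ has trivial intersection and torsion-free factors \cite[Chapter 11]{Ha}.

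If $w\in\Gamma_d\setminus\Gamma_{d+1}$, we call $d$ the \textbf{depth} of $w$, and its class in $\Gamma_d/\Gamma_{d+1}$ the \textbf{leading term}. Both are invariant under conjugation in $F$. Passing to $w^n$ with $n\neq0$ preserves the depth and multiplies the leading term by $n$.

\begin{lem}\label{nilpotent}
Let $F\neq1$ be free of finite rank and let $\theta\colon F\to[F,F]$ be an injective homomorphism. Then $G=F\ast_\theta$ does not have \bV.
\end{lem}

\begin{proof}
As $[F,F]\neq1$, there are $x,y\in F$ with $c=[x,y]\neq1$. Put $x_p=\theta^p(x)$ and $c_p=\theta^p(c)$. By induction $\theta(\Gamma_d)\leq\Gamma_{d+1}$, so the depth of $x_p$ increases strictly with $p$. The commutator $c_p=[x_p,\theta^p(y)]$ is deeper than $x_p$. Hence for every $k$ the element $x_pc_p^k$ has the same depth and leading term as $x_p$.

Suppose that $(xc^k)^m$ and $(xc^l)^n$ are conjugate in $G$, where $m,n\neq0$. Writing a conjugating element as $t^{-p}ht^q$, we find that $(x_pc_p^k)^m$ and $(x_qc_q^l)^n$ are conjugate in $F$. Their depths give $p=q$, and then their leading terms give $m=n$. Therefore $x_pc_p^k$ and $x_pc_p^l$ are conjugate in $F$. Applying $\theta$, the same holds for all larger $p$.

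If $G$ has \bV, then there are three values of $k$ for which the elements $xc^k$ have conjugate roots, and hence conjugate non-trivial powers. So for large $p$ the three elements $x_pc_p^k$ are conjugate in $F$. In a Schottky embedding they have a common trace $\tau\neq0$. Choose a basis in which $c_p=\operatorname{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$, and let $\alpha,\beta$ be the diagonal entries of $x_p$. Then $\alpha\lambda^k+\beta\lambda^{-k}=\tau$. Thus the non-zero polynomial $\alpha z^2-\tau z+\beta$ vanishes at three distinct numbers $\lambda^k$, which is impossible.
\end{proof}

\begin{thm}\label{hnn}
Let $G=H\ast_\theta$, where $H$ or $A$ is free of finite rank. If $G$ has \bV, then $H=1$ and $G\cong\BZ$.
\end{thm}

\begin{proof}
By Lemma~\ref{nonascending} we may assume that $A=H$, after inverting $t$ if necessary. So $H$ is free of finite rank, and by Lemma~\ref{nonnilpotent} we have $\theta^j(H)\leq[H,H]$ for some $j\geq1$. Since $t^{-p}ht^q=t^{-p-1}\theta(h)t^{q+1}$, the subgroup $\chi^{-1}(j\BZ)$ consists of the elements $t^{-p}ht^q$ with $p$ and $q$ divisible by $j$. Such an element is trivial only if $p=q$ and $h=1$, so this subgroup is isomorphic to $H\ast_{\theta^j}$. It has \bV\ by Lemma~\ref{inherit}, and Lemma~\ref{nilpotent} forces $H=1$.
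\end{proof}

\begin{cor}\label{one-relator}
A one-relator group with \bV\ is cyclic.
\end{cor}

\begin{proof}
Suppose that there are at least two generators. We recall the Magnus--Moldavanskii splitting \cite[IV.5]{LS}. After a change of free basis, some generator $t$ has exponent sum zero in the relator \cite[V.11.8]{LS}. Up to conjugacy the relator is then a cyclically reduced word $R$ in the letters $x_i=t^ixt^{-i}$, where $x$ runs through the other generators. Let $l(x)$ and $u(x)$ be the least and the greatest $i$ such that $x_i$ occurs in $R$, both being $0$ if there is none. Put
\[
H=\langle x_i,\ l(x)\leq i\leq u(x)\mid R\rangle .
\]
By the Freiheitssatz, the generators with $i<u(x)$ form a basis of a free subgroup $A$, possibly trivial, and those with $i>l(x)$ form a basis of a free subgroup $B$. Our group is $H\ast_\theta$ with $\theta(x_i)=x_{i+1}$, and Theorem~\ref{hnn} applies.
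\end{proof}

\section{Groups acting on hyperbolic spaces}\label{sec:hyp}

Here we treat acylindrically hyperbolic groups and, as an application, $3$-manifold groups. The following observation will be used again in Section~\ref{sec:cat}.

\begin{lem}\label{fixed}
Let $a,b$ be permutations of a set. Suppose that there are points $a^+,a^-$ such that $a^j$ has fixed point set $\{a^+,a^-\}$ for all $j\neq0$, and that $ba^+\neq a^+$. Then for $m\neq n$ the permutations $a^mb$ and $a^nb$ have at most one common fixed point.
\end{lem}

\begin{proof}
A common fixed point is fixed by $(a^mb)(a^nb)^{-1}=a^{m-n}$, so it is $a^+$ or $a^-$. But $a^nb$ does not fix $a^+$.
\end{proof}

Let $X$ be a hyperbolic geodesic space, not necessarily proper, with base point $o$. A sequence $(x_i)$ in $X$ is a $K$-quasi-geodesic if $|i-j|/K-K\leq d(x_i,x_j)\leq K|i-j|+K$ for all $i,j$. Two quasi-geodesic rays with different endpoints in $\partial X$ combine to a bi-infinite quasi-geodesic. We also need the Morse lemma and the local-to-global principle, see \cite[Chapter 3]{CDP}.

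\begin{itemize}
\item[(H1)] For each $K$ there is $D$ such that two bi-infinite $K$-quasi-geodesics at finite Hausdorff distance are at Hausdorff distance less than $D$.
\item[(H2)] For each $K$ there are $L$ and $K'$ such that a sequence is a $K'$-quasi-geodesic whenever any $L$ consecutive terms form a $K$-quasi-geodesic.
\end{itemize}

An isometry $g$ is \textbf{loxodromic} if $(g^io)_{i\in\BZ}$ is a quasi-geodesic. The two endpoints $g^\pm$ of this sequence are then the only fixed points in $\partial X$ of any non-trivial power of $g$.

An isometric action of $G$ on $X$ is \textbf{acylindrical} if for each $\varepsilon>0$ there are $R$ and $N$ such that, given two points at distance at least $R$, at most $N$ elements of $G$ move both by at most $\varepsilon$. The group $G$ is \textbf{acylindrically hyperbolic} if it acts acylindrically on one of its Cayley graphs, possibly locally infinite, which is hyperbolic and has more than two boundary points. By the classification of acylindrical actions \cite[Theorem 1.1]{Os}, $G$ then contains two loxodromic elements with no common fixed point in the boundary.

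\begin{prop}\label{acyl}
No acylindrically hyperbolic group has \bV.
\end{prop}

\begin{proof}
Let $G$ act on $X$ as in the definition, and let $a,c$ be loxodromic elements with no common fixed point. The points $a^+$, $ca^+$, $c^2a^+$ are distinct, so we can choose $b\in\{c,c^2\}$ with $ba^+\notin\{a^+,a^-\}$. Since $ba^+\neq a^-$, the sequence
\[
q=(\dots,a^{-2}o,\ a^{-1}o,\ o,\ bo,\ bao,\ ba^2o,\dots)
\]
is a quasi-geodesic. Put $g_n=a^nb$, and let $p_n$ be the concatenation of the blocks
\[
g_n^j\,(o,ao,\dots,a^no),\qquad j\in\BZ .
\]
The blocks numbered $j$ and $j+1$ together form the translate by $g_n^ja^n$ of a piece of $q$. By (H2) there is $K'$ such that $p_n$ is a $K'$-quasi-geodesic for all large $n$. In particular these $g_n$ are loxodromic.

Suppose that $G$ has \bV. Enlarge $K'$ so that $(s^jo)_{j\in\BZ}$ is a $K'$-quasi-geodesic for every loxodromic $s\in S$, and let $D$ be the constant of (H1) for $K'$. For large $n$ choose a root $r_n=hsh^{-1}$ of $g_n$, where $h\in G$ and $s\in S$ depend on $n$. Since $g_n^e$ is a power of $r_n$, both $r_n$ and $s$ are loxodromic. The $K'$-quasi-geodesics $p_n$ and $(hs^jo)_{j\in\BZ}$ are finite unions of $\langle g_n^e\rangle$-orbits. So their Hausdorff distance is finite, and hence less than $D$. As $r_n$ moves each point $hs^jo$ by $d(o,so)$, it moves each point of $p_n$ by at most
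\[
\varepsilon=2D+\max_{s\in S}d(o,so),
\]
which does not depend on $n$.

Let $R$ be the acylindricity constant for $\varepsilon$, and fix $i\geq0$ with $d(o,a^io)\geq R$. Both $o$ and $a^io$ lie on $p_n$ when $n\geq i$, so the $r_n$ range over a finite set. Thus $r_m=r_n$ for some large $m\neq n$. Then $g_m$ and $g_n$ have the same two fixed points in $\partial X$, contrary to Lemma~\ref{fixed}.
\end{proof}

A \textbf{$3$-manifold group} is the fundamental group of a connected $3$-manifold, possibly non-compact or with boundary. If the group is finitely generated, the manifold can be chosen compact \cite{Sc}. Minasyan and Osin \cite[Theorem 2.8]{MO} showed that every subgroup of the fundamental group of a compact $3$-manifold is acylindrically hyperbolic, or has an infinite cyclic normal subgroup with acylindrically hyperbolic quotient, or is virtually polycyclic.

\begin{cor}\label{three}
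Let $G$ be a finitely generated $3$-manifold group, or any subgroup of one. If $G$ has \bV, then it is virtually cyclic.
\end{cor}

\begin{proof}
Proposition~\ref{acyl} and Lemma~\ref{inherit} exclude the first two alternatives. In the third, apply Corollary~\ref{polycyclic}.
\end{proof}

\section{Groups of isometries of CAT(0) spaces}\label{sec:cat}

In this last section we consider first subgroups $\BZ^2$, then rank-one isometries, and finally cube complexes. We use the following facts from \cite[II.6]{BH}.

The translation length $|g|=\inf_x d(x,gx)$ of an isometry of a CAT(0) space is a conjugacy invariant. If the infimum is attained, $g$ is \textbf{semi-simple}, and then $|g^n|=|n|\,|g|$. If moreover $|g|>0$, then $g$ is \textbf{hyperbolic}: it translates some geodesic line, called an axis, by $|g|$. All axes of $g$ have the same endpoints $g^\pm$. In a complete space, an isometry with a hyperbolic power is hyperbolic.

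If $\BZ^2$ acts properly by semi-simple isometries, the Flat Torus Theorem \cite[II.7.1]{BH} provides an invariant Euclidean plane on which it acts as a lattice of translations, each element $g$ translating by $|g|$.

\begin{prop}\label{flat}
Let $G$ act properly by semi-simple isometries on a CAT(0) space. If $\BZ^2\leq G$, then $G$ does not have \bV.
\end{prop}

\begin{proof}
Let $a,b$ be a basis of $\BZ^2$ and let $u,v$ be their translation vectors in the plane. Then $|a^nb|=f(n)$, where $f(x)=\|xu+v\|$. As $u$ and $v$ are linearly independent, the graph of $f$ is a branch of a hyperbola. So $f$ is positive and strictly convex, and it differs from an affine function by a term that tends to $0$ as $x\to\infty$.

Suppose that $G$ has \bV. By Lemma~\ref{count}(a), each $ef(n)$ is an integer multiple of $|s|$ for some $s\in S$, and necessarily $|s|>0$. Among the integers $N,N+1,\dots,N+2|S|$ there are three, $i<j<k$, with the same $s$. Then
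\[
\Delta=(k-j)f(i)-(k-i)f(j)+(j-i)f(k)
\]
is an integer multiple of $|s|/e$. It is positive by strict convexity. Since $S$ is finite, $\Delta$ is therefore bounded below by a positive constant independent of $N$. On the other hand, the expression defining $\Delta$ vanishes on affine functions and its coefficients are bounded by $2|S|$. So $\Delta\to0$ as $N\to\infty$, a contradiction.
\end{proof}

Now let $X$ be a proper CAT(0) space. A geodesic line has \textbf{rank one} if it bounds no flat half-plane, and a hyperbolic isometry has rank one if its axes do. The role of (H1) and (H2) is taken over by three basic lemmas from Ballmann's book \cite[Lemmas III.3.1--III.3.3]{Ba}. Let $\sigma$ be a line of rank one and let $o\in X$.

\begin{itemize}
\item[(R1)] There is $D$ such that every line whose endpoints are sufficiently close to those of $\sigma$, in the cone topology, passes within $D$ of $\sigma(0)$.
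\item[(R2)] If $g_n$ are isometries with $g_n^{\pm1}o\to\sigma(\pm\infty)$, then $g_n$ is hyperbolic for large $n$, and $g_n^\pm\to\sigma(\pm\infty)$.
\item[(R3)] If $\sigma$ is an axis of $a$, then $a^\pm$ are the only fixed points in $\partial X$ of any non-trivial power of $a$, and $a^+$ is joined to every other point of $\partial X$ by a line of rank one.
\end{itemize}

\begin{prop}\label{rankone}
Let $G$ act properly by isometries on a proper CAT(0) space $X$, and let $a\in G$ have rank one. If $G$ has \bV, then it is virtually cyclic.
\end{prop}

\begin{proof}
Let $\gamma$ be an axis of $a$ and put $o=\gamma(0)$. Suppose first that $G$ preserves $\{a^+,a^-\}$. By (R1) there is $D$ such that every line $g\gamma$, $g\in G$, passes within $D$ of $o$. So every coset $g\langle a\rangle$ contains an element that moves $o$ by at most $D+|a|$. By properness $\langle a\rangle$ has finite index.

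Otherwise, after inverting $a$ if necessary, there is $b\in G$ with $ba^+\notin\{a^+,a^-\}$. The elements $g_n=a^nb$ satisfy $g_no\to a^+$ and $g_n^{-1}o\to b^{-1}a^-\neq a^+$. By (R3) there is a line $\sigma$ of rank one from $b^{-1}a^-$ to $a^+$. By (R2), $g_n$ is hyperbolic for large $n$ and $g_n^\pm\to\sigma(\pm\infty)$. A root $r_n$ of $g_n$ is then hyperbolic as well. Its axes are axes of $g_n^e$, so they have the endpoints $g_n^\pm$. For large $n$ they pass within a fixed distance $D$ of $\sigma(0)$, by (R1). Hence $r_n$ moves $\sigma(0)$ by at most $2D+\max_{s\in S}|s|$. By properness $r_m=r_n$ for some large $m\neq n$. Then $g_m$ and $g_n$ have two common fixed points in $\partial X$, contrary to Lemma~\ref{fixed}.
\end{proof}

A \textbf{CAT(0) group} is a group with a proper cocompact isometric action on a CAT(0) space. The space is then proper and the action is semi-simple \cite[I.8.4, II.6.10]{BH}. So Propositions~\ref{flat} and~\ref{rankone} give the following.

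\begin{thm}\label{cat}
Let $G$ be a subgroup of a CAT(0) group, and suppose that $G$ contains $\BZ^2$ or a rank-one isometry. If $G$ has \bV, then it is virtually cyclic. \qed
\end{thm}

If the space is a CAT(0) cube complex $X$ and the action preserves the cubical structure, we speak of a \textbf{CAT(0) cube group}. For an infinite such group, Caprace and Sageev find an invariant convex subcomplex $Y\subseteq X$ such that either some element acts on $Y$ as a rank-one isometry, or $Y$ is a product of two unbounded subcomplexes \cite[Theorem A and the paragraph after it]{CS}. In the second case the image of the group in $\operatorname{Aut}(Y)$ contains $\BZ^2$ \cite[Corollary D]{CS}.

\begin{cor}\label{cube}
A CAT(0) cube group with \bV\ is virtually cyclic.
\end{cor}

\begin{proof}
We may assume that the group is infinite. Its action on $Y$ is proper and cocompact, so its image in $\operatorname{Aut}(Y)$ is virtually cyclic by Lemma~\ref{inherit} and Theorem~\ref{cat}. The kernel of the action is finite, and the claim follows.
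\end{proof}

\end{document}
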